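\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}

\title{\boldmath Lower bounds on DC conductivities in three-dimensional holographic Dirac semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Lower bounds on the DC conductivities are derived for the holographic Dirac semimetal in three spatial dimensions, described by five-dimensional Einstein-Maxwell scalar gravity with two kinetically mixed $U(1)$-gauge fields. The chemical potentials and scalar sources form a periodic lattice of arbitrary shape and strength. Causality in the bulk constrains the geometry of the event horizon, and this constraint controls the horizon Stokes flow. An isotropic electric conductivity is at least $\sqrt{2/3}$ times that of the clean neutral plasma at the same temperature. In the anisotropic case the same bound holds for the geometric mean of any two principal conductivities. The thermal conductivity is bounded in every direction in terms of the temperature and the entropy density.}

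\keywords{Gauge-gravity correspondence, Holography and condensed matter physics (AdS/CMT), Black Holes}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The membrane paradigm \cite{pri86} attaches a viscous, conducting fluid to the horizon of a black hole. In the AdS/CFT correspondence this analogy has become an exact method for computing transport coefficients \cite{iqb09}. It was shown in \cite{don15,ban15} that the DC conductivities of a static holographic lattice follow from Stokes equations on the event horizon, and magnetic fields were included in \cite{don16}. Rogatko \cite{rog19} derived these equations for a model of Dirac semimetals with two $U(1)$-gauge fields coupled by a {\it kinetic mixing} term. He worked in a four-dimensional bulk and solved the equations for lattices depending on one coordinate.

For a general lattice no closed solution is available, but variational methods give bounds \cite{luc15}. In two spatial dimensions the electric conductivity of an isotropic Einstein-Maxwell lattice is never smaller than that of the clean neutral plasma \cite{gro15}. The thermal conductivity obeys $\kappa/T\ge 4\pi^2/3$ \cite{gro16}. The electric bound was studied for two gauge fields in \cite{rog20}, where its extension to three-dimensional Dirac semimetals was posed as a problem. These arguments depend on the horizon being a surface, through either electromagnetic duality or the conformal gauge.

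Much less is known in three spatial dimensions. A bound on $\det\sigma$ by the horizon area was proposed in \cite{ge15}. Ikeda, Lucas and Nakai \cite{ike16} argued that inhomogeneous horizons violate it, and they did not expect any simple bound to replace it. We are not aware of a later bound, electric or thermal, that applies to general three-dimensional lattices.

Here we obtain such bounds for the five-dimensional version \cite{rog18} of the model of \cite{rog19}, at any charge density and any lattice strength. The scale of the electric bound is set by the temperature. For an isotropic response it reads
\be
\sigma\ \ge\ \sqrt{\tfrac23}\;\sigma_{\rm clean},\qquad
\sigma_{\rm clean}=\pi T\begin{pmatrix}1&\alpha/2\\ \alpha/2&1\end{pmatrix},
\ee
where $\alpha$ is the mixing constant and the inequality is between matrices in the space of the two currents. For the thermal conductivity we find $\kappa s\ge 8\pi^7T^5$ in every direction, where $s$ is the entropy density.

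The paper is arranged in the following way. Section 2 defines the model. In section 3 the null energy condition is turned into an inequality for the horizon curvature, and section 4 reduces the Stokes problem to two estimates on the horizon. The electric bound is derived in section 5 and the thermal one in section 6. Section 7 compares the bounds with explicit black branes, and section 8 contains the conclusions.

\section{Background holographic model}

We set $16\pi G$ and the AdS radius to one and take the action
\be
S=\int d^5x\,\sqrt{-g_5}\,\Big(R_5+12-\frac12\na_\mu\phi_a\na^\mu\phi_a-\frac14Z^{IJ}F_{I\,\mu\nu}F_J^{\mu\nu}\Big),
\qquad Z=\begin{pmatrix}1&\alpha/2\\ \alpha/2&1\end{pmatrix}.
\ee
Here $F_1$ is the Maxwell field, $F_2$ belongs to the {\it hidden sector}, and $\phi_a$ are any number of massless scalars. We assume $|\alpha|<2$, so that $Z$ is positive definite and the null energy condition holds.

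The backgrounds are static and purely electric,
\be
ds^2=-N^2dt^2+g,\qquad A_I=a_I\,dt .
\ee
The metric, the potentials $a_I$ and the forms $d\phi_a$ are smooth and periodic in the three boundary coordinates $x^i$. Scalars with a part linear in $x^i$ are thus allowed. The unit cell of the boundary lattice has volume $V$. After division by the lattice, the spatial slice is $T^3\times[0,\infty)$ and $N>0$ in its interior. At its two ends we impose the usual conditions.

At the inner end lies a regular event horizon $\cH$ with temperature $T>0$ and metric $\gamma$. In terms of the proper distance $r$ from $\cH$, the fields are smooth and even in $r$, except for $N$, which is odd:
\be\label{near}
N=2\pi T\,r\,\big(1+O(r^2)\big),\qquad g=dr^2+\gamma_r,\qquad \gamma_r=\gamma+O(r^2).
\ee
At the outer end the spacetime is asymptotically AdS with a flat boundary metric,
\be\label{FG}
ds^2=z^{-2}\big(dz^2+{\mathfrak g}_{\mu\nu}(z,x)\,dx^\mu dx^\nu\big),\qquad {\mathfrak g}_{\mu\nu}=\eta_{\mu\nu}+O(z^2),
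\ee
where ${\mathfrak g}$ is of class $C^3$ up to $z=0$. This agrees with the standard expansion, whose first non-analytic term is $z^4\ln z$ \cite{har01}.

Let $\rho^I$ be the charge densities per unit horizon volume. On $\cH$ the Hamiltonian constraint gives the scalar curvature of $g$ as
\be\label{ham}
R_g=-12+\frac m2,\qquad m=\na\phi_a\cdot\na\phi_a+(Z^{-1})_{IJ}\,\rho^I\rho^J\ \ge0 .
\ee
Unless marked otherwise, $\na$, $\Delta$, $\Ric$, $R$ and norms of fields refer to $\gamma$. Norms and products of constant vectors refer to the flat boundary metric. We write
\be
\av f=\frac1V\int_\cH f\,d{\rm vol}_\gamma,\qquad s=4\pi\av1,\qquad s_0=4\pi(\pi T)^3,
\ee
so that $s_0$ is the entropy density of the clean neutral brane at temperature $T$.

\section{Black brane spacetime}

This section relates the horizon geometry to the temperature. The physical idea is that a disturbance of the horizon cannot spread faster than light on the boundary. It is familiar from bounds on the butterfly velocity \cite{mez17,qi17}, and we need a form of it that assumes no symmetry.

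Null geodesics project to geodesics of the optical metric $\hat g=g/N^2$. The optical arc length $\tau$ is the elapsed time, and the affine parameter obeys $d\lambda=N^2d\tau$. A function $\Phi$ with $|d\Phi|_{\hat g}=1$ defines a null hypersurface $t=\Phi$, whose expansion is
\be\label{theta}
\theta=N^{-1}\dv_g(N\na^g\Phi)=N^{-2}\big(\hat\Delta\Phi+3\,\p_\tau\ln N\big).
\ee
The Raychaudhuri equation and the null energy condition give
\be\label{ray}
\frac{d\theta}{d\lambda}\le-\frac{\theta^2}{3}.
\ee

We work in the universal cover. Fix a small $r_0$, and let $M_0$ be the slice with the collar $r<r_0$ removed and the conformal boundary added. It is compact modulo the lattice. In the collar $\gamma_r/N^2$ decreases with $r$. Hence a path with ends in $M_0$ that enters the collar is shortened by radial projection onto $r=r_0$, and shortest paths stay in $M_0$.

By \eqref{FG}, the metric $\hat g$ extends to a $C^2$ metric under the reflection $z\to-z$, with $z=0$ totally geodesic. A shortest path is therefore a geodesic. Either it lies in the conformal boundary, or it meets that boundary only at its ends, transversally.

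\subsection{Absence of shortcuts through the bulk}

Let $\ell(\Gamma)$ be the optical length of a path $\Gamma$ and $\delta x$ its coordinate displacement. We show that for every constant covector $q$ with $|q|<1$ there are constants $c_1>0$ and $c_2$ such that
\be\label{short}
\ell(\Gamma)-q\cdot\delta x\ \ge\ c_1\,\ell(\Gamma)-c_2\qquad\text{for all paths in }M_0 .
\ee
This is a variant of the Gao-Wald theorem \cite{gao00}. The proof below does not need their null generic condition.

Let $c_*$ be the largest $c\in[0,1]$ such that $c\,q\cdot\delta x\le\ell$ for all paths that are closed modulo the lattice. By compactness $c_*>0$. Any path can be closed with an arc of bounded length, so \eqref{short} holds for $cq$ whenever $c<c_*$. It is therefore enough to show that $c_*=1$ for every $|q|<1$.

Suppose that $c_*<1$. For $c\le c_*$ and $y\in M_0$ put
\be
\Theta_c(y)=\sup_\Gamma\big[c\,q\cdot x({\rm end\ of\ }\Gamma)-\ell(\Gamma)\big],
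\ee
where $\Gamma$ runs from $y$ to the conformal boundary. This function is finite and $1$-Lipschitz for $\hat g$, and $\Theta_c-c\,q\cdot x$ is periodic. For $c<c_*$ the supremum is attained. We call a path that attains it optimal.

Optimal paths have uniformly bounded length. Indeed, by the first variation such a path arrives with tangential velocity $cq$, and hence with normal velocity at least $\sqrt{1-|q|^2}$. It generates the null hypersurface that ends on the boundary plane $t=c\,q\cdot x$, and by optimality it has no focal point in its interior. Near the conformal boundary $\hat\Delta\Phi$ is bounded, while $\p_\tau\ln N\to+\infty$. By \eqref{theta}, there are thus $\tau_1,\theta_1>0$, independent of $c$ and of the path, such that $\theta\ge\theta_1$ at optical distance $\tau_1$ before the end. Followed backwards from that point, \eqref{ray} produces a focal point within affine distance $3/\theta_1$. So the length is at most
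\be
\ell_0=\tau_1+\frac{3}{\theta_1\min_{M_0}N^2}.
\ee
Taking a limit of optimal paths as $c\to c_*$, we see that optimal paths exist for $c=c_*$ as well. They obey the same bound.

By the definition of $c_*<1$, there are closed paths on which $(\ell-c_*q\cdot\delta x)/\ell$ is arbitrarily small. Traverse them many times and cut them into arcs of length $\ell_0+1$. The length of an arc minus the increase of $\Theta_{c_*}$ along it is non-negative and additive, so it is arbitrarily small for some arcs. By compactness we obtain points $y,y'$ at optical distance $\ell_0+1$ with $\Theta_{c_*}(y')-\Theta_{c_*}(y)=\ell_0+1$. A shortest path from $y$ to $y'$, followed by an optimal path from $y'$, is then optimal and longer than $\ell_0$. This contradiction proves \eqref{short}.

\subsection{Constraint on the black brane event horizon}

The horizon is totally geodesic in the slice. By the Gauss equation and \eqref{ham}, the mean curvature of the surface at distance $r$ is $H_r=Ur+O(r^3)$, where
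\be
U=\frac12(R-R_g)=\frac R2+6-\frac m4 .
\ee
Let $|q|<1$, and consider $-\Delta+U$ acting on functions of the form $e^{-2\pi Tq\cdot x}$ times a periodic function. This is a second order elliptic operator with real coefficients on the torus. It therefore has a real principal eigenvalue $\Lambda_q$ with a positive eigenfunction, which we write as $e^{-\beta_q}$. Thus
\be\label{eig}
\Delta\beta_q-|\na\beta_q|^2+U=\Lambda_q,\qquad \beta_q-2\pi T\,q\cdot x\ \ \text{periodic}.
\ee

To find the sign of $\Lambda_q$, we minimise
\be
\ell(\Gamma)+\frac{\beta_q({\rm start})}{2\pi T}-q\cdot x({\rm end})
\ee
over paths from $r=r_0$ to the conformal boundary. A minimiser exists by \eqref{short}, and it stays in $M_0$. Its initial tangential momentum is $d\beta_q/2\pi T$, which has optical norm $O(r_0)$. It is thus a generator of the outgoing null hypersurface $t=\Phi$ with $\Phi=\beta_q/2\pi T$ at $r=r_0$. It has no focal point before its end, and its affine length is infinite because $N\sim1/z$. By \eqref{ray}, its initial expansion cannot be negative.

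This expansion can be computed. Put $\Xi=N\p_r\Phi=(1-N^2|\na\Phi|^2)^{1/2}$, where for the moment $\na$ refers to $\gamma_r$. At $r=r_0$ we have $\na\p_r\Phi=\na(\Xi/N)=O(r_0)$, and so $\p_r\Xi=-(2\pi T)^2r_0|\na\Phi|^2+O(r_0^3)$. Then \eqref{near}, \eqref{theta} and \eqref{eig} give
\be
\theta=\frac1N\Big[\p_r\Xi+\Xi H_r+\na\cdot(N\na\Phi)\Big]=\frac{\Lambda_q}{2\pi T}+O(r_0^2).
\ee
Letting $r_0\to0$, we conclude that $\Lambda_q\ge0$.

Now take a unit vector $n$ and a number $0<k<2\pi T$, and put $q=kn/2\pi T$. Define
\be
\beta=\tfrac12(\beta_q-\beta_{-q}),\qquad \eta=\tfrac12(\beta_q+\beta_{-q}).
\ee
Both $\eta$ and $\beta-k\,n\cdot x$ are periodic. Averaging \eqref{eig} over $\pm q$, we arrive at
\be\label{key}
\frac R2+6+\Delta\eta-|\na\eta|^2\ \ge\ |\na\beta|^2+\frac m4 .
\ee
Multiply this by $f^2$, integrate by parts and use $-2f\na f\cdot\na\eta-f^2|\na\eta|^2\le|\na f|^2$. For every smooth periodic $f$ one gets
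\be\label{keyint}
\av{4|\na f|^2+(2R+24)f^2}\ \ge\ \av{(m+4|\na\beta|^2)f^2}.
\ee
Without the $\beta$ term, this is the stability inequality for the horizon used in \cite{gro16}. The $\beta$ term is what brings in the temperature.

\section{Stokes equations for $U(1)$-gauge fluids}

We apply constant electric fields $E_I$ and a thermal drive $\xi=-\na T/T$. The horizon equations for one gauge field were derived in any dimension in \cite{ban15}, eqs.~(3.31)--(3.34). A constant linear change of the gauge fields turns $Z$ into the unit matrix. Each field then has its own Gauss law and adds its own force term to the momentum constraint. Transforming back, and writing $e_I=E_I+dw_I$ and $S_{ij}=\na_{(i}v_{j)}$, we have
\begin{align}
&\na\cdot v=0,\qquad \na\cdot\big(Z^{IJ}e_J+\rho^Iv\big)=0,\label{cons}\\
&-2\na^iS_{ij}+(v\cdot\na\phi_a)\na_j\phi_a+\na_jp=4\pi T\xi_j+\rho^Ie_{Ij},\label{stokes}
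\end{align}
for periodic $v$, $w_I$ and $p$. On a two-dimensional horizon these are the equations of \cite{rog19}.

The averaged boundary currents are $J^{Ii}=\av{Z^{IJ}e^i_J+\rho^Iv^i}$ and $Q^i=4\pi T\av{v^i}$. Integration by parts gives the dissipated power
\be\label{power}
P=E_I\cdot J^I+\xi\cdot Q=\av{2|S|^2+(v\cdot\na\phi_a)^2+Z^{IJ}e_I\cdot e_J}.
\ee
The electric conductivity is given by $P=\sigma^{IJ}(E_I,E_J)$ at $\xi=0$. The thermal conductivity is given by $P=T\kappa(\xi,\xi)$ at $J^I=0$. The two estimates below hold for every solution of \eqref{cons}--\eqref{stokes}. They therefore apply also to the electric conductivity at $Q=0$ and to the thermal one at $E_I=0$, whenever these are finite. Both are instances of the variational method of \cite{luc15,gro15,gro16}.

For the first estimate we introduce the positive $3\times3$ tensor
\be\label{C}
C(E,E)=\min_w\av{|E+dw|^2},
\ee
which depends only on $\gamma$. Dropping the first two terms in \eqref{power} and diagonalising $Z$, we find
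\be\label{PC}
P\ \ge\ Z^{IJ}C(E_I,E_J),\qquad\text{and so}\qquad \sigma\ \ge\ Z\otimes C .
\ee

For the second, let $\tilde v$ be any smooth divergence-free field, with strain $\tilde S$. Contracting \eqref{stokes} with $\tilde v$ gives
\be
4\pi T\av{\xi\cdot\tilde v}=\av{2S^{ij}\tilde S_{ij}+(v\cdot\na\phi_a)(\tilde v\cdot\na\phi_a)-\rho^Ie_I\cdot\tilde v}.
\ee
The Cauchy-Schwarz inequality then yields
\be\label{PD}
P\,D(\tilde v)\ \ge\ 16\pi^2T^2\av{\xi\cdot\tilde v}^2,\qquad D(\tilde v)=\av{2|\tilde S|^2+m|\tilde v|^2}.
\ee

\section{Electric conductivity}

To bound $C$, we find disjoint thin layers in the horizon and estimate the conductance of each as in two dimensions. The constraint \eqref{key} ensures that the layers are thick enough.

\subsection{Surfaces of prescribed mean curvature}

Let $n$ be a unit normal to a family of lattice planes with spacing $d$. We pass to the cover $T^2\times{\mathbb R}$ of $\cH$ on which $n\cdot x$ is single valued. Its flat cross-section has area $V/d$, and the generating deck translation raises $\beta$ by $b_0=kd$.

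Put $\omega=2\sqrt6$. For real $b$, and for regions $\Omega$ that coincide with $\Omega_*=\{n\cdot x<0\}$ outside a compact set, define
\be
\cA_b(\Omega)=\int_{\p\Omega}e^{-\eta}+\omega\int(1_\Omega-1_{\Omega_*})\,(\beta-b)\,e^{-\eta}.
\ee
Minimisers of such functionals are Gromov's $\mu$-bubbles \cite{gro19}, used with a weight in \cite{cho24}. The linear dependence on $b$ is the one met for level sets in total variation regularisation \cite{rof92}. For a surface with outward normal $\nu$ and mean curvature $H$, the first variation is $e^{-\eta}G_b$, where
\be
G_b=H-\p_\nu\eta+\omega(\beta-b).
\ee

We use the following existence theorem \cite{gro19,rad21}. Suppose that on a compact three-dimensional band one has $G_b>0$ on the upper boundary and $G_b<0$ on the lower one, with $\nu$ pointing upwards on both. Then there is a minimiser whose boundary is a smooth closed surface in the interior of the band. The weight $e^{-\eta}$ is covered by this theorem after a conformal change of metric.

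On the planes $n\cdot x={\rm const}$, the quantity $H-\p_\nu\eta$ is bounded by periodicity. Hence $G_b>0$ on all sufficiently high planes and $G_b<0$ on all sufficiently low ones. By the divergence theorem, cutting a region off at a high plane, or filling it in below a low one, does not increase $\cA_b$. So there is a global minimiser $\Omega_b$. Its boundary $\Sigma_b$ is smooth, possibly disconnected, homologous to the cross-section, and obeys $G_b=0$.

The minimisers are nested. For $b<b'$, submodularity of the perimeter gives
\be
\cA_b(\Omega_b\cap\Omega_{b'})+\cA_{b'}(\Omega_b\cup\Omega_{b'})\le\cA_b(\Omega_b)+\cA_{b'}(\Omega_{b'})-\omega(b'-b)\int_{\Omega_b\setminus\Omega_{b'}}e^{-\eta},
\ee
which forces $\Omega_b\subset\Omega_{b'}$. The deck translate of $\Omega_0$ minimises $\cA_{b_0}$, and we choose it as $\Omega_{b_0}$. Then $\Omega_{b_0}\setminus\Omega_0$ is a fundamental domain for $\cH$.

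\subsection{Conductance of a single layer}

Fix $b$, and let $K$ and ${\rm II}$ be the Gauss curvature and the second fundamental form of $\Sigma=\Sigma_b$. Under a normal displacement $\psi$, the linear change of $G_b$ is
\be
\cL\psi=-\Delta_\Sigma\psi+\na_\Sigma\eta\cdot\na_\Sigma\psi+\cU\psi,\qquad
\cU=-\Ric(\nu,\nu)-|{\rm II}|^2-\na^2\eta(\nu,\nu)+\omega\,\p_\nu\beta .
\ee
We substitute the identities
\be
\Ric(\nu,\nu)+|{\rm II}|^2=\tfrac12\big(R+|{\rm II}|^2+H^2\big)-K,\qquad
\na^2\eta(\nu,\nu)=\Delta\eta-\Delta_\Sigma\eta-H\p_\nu\eta ,
\ee
and use \eqref{key}. This gives
\begin{align}
\cU&\le K+\Delta_\Sigma\eta-|\na_\Sigma\eta|^2+6
-\Big[(\p_\nu\eta)^2-H\p_\nu\eta+\tfrac12H^2\Big]+\Big[\omega\,\p_\nu\beta-(\p_\nu\beta)^2\Big]\nonumber\\
&\le K+\Delta_\Sigma\eta-|\na_\Sigma\eta|^2+12 ,\label{Ubound}
\end{align}
because the first bracket is non-negative and the second is at most $\omega^2/4=6$.

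The operator $\cL$ is symmetric for the weight $e^{-\eta}$, and it is non-negative because $\Omega_b$ is a minimiser. For every $\delta>0$ the equation
\be\label{psi}
(\cL+\delta)\psi=\omega
\ee
therefore has a smooth positive solution. This function will measure the thickness of the layer. Divide \eqref{psi} by $\psi$, use \eqref{Ubound}, and put $\zeta=\na_\Sigma(\ln\psi-\eta)$. Then
\begin{align}
\frac\omega\psi&\le12+\delta+K-\dv_\Sigma\zeta-|\na_\Sigma\ln\psi|^2+\na_\Sigma\ln\psi\cdot\na_\Sigma\eta-|\na_\Sigma\eta|^2\nonumber\\
&\le12+\delta+K-\dv_\Sigma\zeta-\tfrac12|\zeta|^2 .\label{invpsi}
\end{align}

Let $h$ be a harmonic one-form on $\Sigma$. The Bochner formula gives $\int_\Sigma K|h|^2=-\int_\Sigma|\na_\Sigma h|^2$. The tensor $\na_\Sigma h$ is symmetric and traceless in two dimensions, so its operator norm is $|\na_\Sigma h|/\sqrt2$. Consequently
\be
-\int_\Sigma|h|^2\dv_\Sigma\zeta=2\int_\Sigma\na_\Sigma h(\zeta,h)\le\int_\Sigma\Big(|\na_\Sigma h|^2+\tfrac12|\zeta|^2|h|^2\Big).
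\ee
When \eqref{invpsi} is multiplied by $|h|^2$ and integrated, the last three terms thus contribute a non-positive amount. We are left with
\be\label{hpsi}
\int_\Sigma\frac{|h|^2}{\psi}\le\frac{12+\delta}{\omega}\int_\Sigma|h|^2 .
\ee

Now take any closed forms $e=E+dw$ and $e'=E'+dw'$ on $\cH$. Let $h$ and $h'$ be the harmonic parts of their restrictions to $\Sigma$. Since $\int_\Sigma|h|^2=\int_\Sigma e\cdot h$, the Cauchy-Schwarz inequality and \eqref{hpsi} give
\be
\int_\Sigma\psi|e|^2\ge\frac{\omega}{12+\delta}\int_\Sigma|h|^2,
\ee
and likewise for $e'$. As in the two-dimensional bound \cite{gro15}, the remaining integrals are controlled by topology:
\be
\int_\Sigma\big(|h|^2+|h'|^2\big)\ge2\Big|\int_\Sigma h\wedge h'\Big|=\frac{2V}{d}\,|n\cdot(E\times E')| .
\ee
Hence
\be\label{layer}
\int_\Sigma\psi\big(|e|^2+|e'|^2\big)\ \ge\ \frac{\omega}{12+\delta}\,\frac{2V}{d}\,|n\cdot(E\times E')| .
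\ee

\subsection{Sum over the layers}

Let $\Sigma^\tau$ be the normal graph of $\tau\psi$ over $\Sigma_b$. By \eqref{psi} we have $\cL\psi<\omega$. For sufficiently small $\epsilon>0$ it follows that on $\Sigma^\tau$
\be\label{barrier}
G_{b+\epsilon}=\tau\cL\psi+O(\tau^2)-\omega\epsilon<0,\qquad0\le\tau\le\epsilon .
\ee
None of these graphs meets $\Sigma_{b+\epsilon}$. Otherwise, since $\Omega_b\subset\Omega_{b+\epsilon}$, the first one to do so would touch $\Sigma_{b+\epsilon}$ from inside. At the point of contact its mean curvature would be at least that of $\Sigma_{b+\epsilon}$, giving $G_{b+\epsilon}\ge0$, contrary to \eqref{barrier}. So $\Omega_{b+\epsilon}\setminus\Omega_b$ contains the whole layer of thickness $\epsilon\psi$.

Consider the non-decreasing function
\be
{\cal E}(b)=\int_{\Omega_b\setminus\Omega_0}\big(|e|^2+|e'|^2\big).
\ee
We have just shown that its lower right derivative at every $b$ is at least the left side of \eqref{layer}. A non-decreasing function increases by at least the integral of its derivative. Possible jumps of the surfaces $\Sigma_b$ therefore do no harm. Integrating over $0\le b\le kd$ and letting $\delta\to0$, we obtain
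\be
\av{|e|^2+|e'|^2}\ \ge\ \frac{2k}{\sqrt6}\,|n\cdot(E\times E')| .
\ee
Normals to lattice planes are dense in the sphere, and $k$ may be taken arbitrarily close to $2\pi T$. By \eqref{C},
\be
C(E,E)+C(E',E')\ \ge\ 2\sqrt{\tfrac23}\;\pi T\,|E\times E'| .
\ee
Let $C_1,C_2,C_3$ be the eigenvalues of $C$. Choose for $E$ and $E'$ two orthogonal eigenvectors, of lengths $C_i^{-1/2}$ and $C_j^{-1/2}$. Together with \eqref{PC}, this gives our main result:
\be\label{main}
\sigma\ \ge\ Z\otimes C,\qquad C_i\,C_j\ \ge\ \frac23\,\pi^2T^2\quad\text{for all }i\ne j .
\ee

In particular, at least two eigenvalues of $C$ are not smaller than $\sqrt{2/3}\,\pi T$. If the response is isotropic, we may evaluate $\sigma$ along a corresponding eigenvector, and we find
\be\label{iso}
\begin{pmatrix}\sigma^{11}&\sigma^{12}\\ \sigma^{21}&\sigma^{22}\end{pmatrix}\ \ge\ \sqrt{\tfrac23}\;\pi T\begin{pmatrix}1&\alpha/2\\ \alpha/2&1\end{pmatrix}.
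\ee
The total conductivity $\sum_{IJ}\sigma^{IJ}$ considered in \cite{rog19} is then at least $(2+\alpha)\sqrt{2/3}\,\pi T$. The visible conductivity at vanishing {\it hidden sector} current is at least $(1-\alpha^2/4)\sqrt{2/3}\,\pi T$.

\section{Thermal conductivity}

By \eqref{PD}, we need a divergence-free flow with large flux and small strain. In two dimensions a harmonic flow serves this purpose \cite{gro16}. In three dimensions we use the level set method of Stern \cite{ste22}, which was adapted to $p$-harmonic functions in \cite{ago22}. It controls curvature integrals with the weight $|\na u|$, whereas the dissipation carries the weight $|\tilde v|^2$. The two weights agree for the flow of a $3/2$-harmonic function.

\subsection{The trial flow}

Let $\xi$ be a unit normal to a family of lattice planes, and let $\varepsilon>0$. Among functions $u$ with $u-\xi\cdot x$ periodic, we take the minimiser of the strictly convex functional $\av{(|\na u|^2+\varepsilon)^{3/4}}$. It is of class $C^{1,\mu}$ for some $\mu>0$ \cite{tol84}, and hence smooth by the Schauder estimates. We regard $u$ as a map from $\cH$ to a circle. Its Euler-Lagrange equation says that
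\be
\tilde v=\frac{\na u}{(W^2+\varepsilon)^{1/4}},\qquad W=|\na u|,
\ee
is divergence-free. We introduce
\be
y=\frac{W}{\sqrt{W^2+\varepsilon}}\in[0,1),\qquad c=1-\frac{y^2}{2}\in\big(\tfrac12,1\big],
\ee
so that $|\tilde v|^2=yW\le W$.

Where $W>0$, put $\nu=\na u/W$ and split the Hessian $\na^2u$ into its normal component $X$, its mixed part $Y$ and its tangential part $B$. Then $|\na^2u|^2=X^2+2|Y|^2+|B|^2$ and $|\na W|^2=X^2+|Y|^2$. The level sets have second fundamental form $B/W$. The equation $\na\cdot\tilde v=0$ reads
\be\label{trace}
\Delta u=(1-c)X,\qquad {\rm tr}\,B=-cX,\qquad\text{whence}\quad 2|B|^2\ge c^2X^2 .
\ee
Differentiating $\tilde v$, we find
\be\label{strain}
2|\tilde S|^2=\frac yW\Big[2c^2X^2+(1+c)^2|Y|^2+2|B|^2\Big].
\ee
On the set $W=0$ the Hessian vanishes almost everywhere, and so does $\tilde S$. This set contributes to none of the integrals of $X$, $Y$, $B$ or $\tilde S$ below.

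\subsection{Dissipation of the trial flow}

For $\delta>0$ put $W_\delta=(W^2+\delta)^{1/2}$ and $\vartheta=W^2/W_\delta^2\le1$. Define the smooth fields
\be
f=W_\delta^{1/2},\qquad \cV=\frac{\na^2u(\na u,\cdot)-\Delta u\,\na u}{W_\delta}.
\ee
The Ricci identity and \eqref{trace} give
\begin{align}
W_\delta\,\na\cdot\cV&=(2c-c^2-\vartheta c)X^2+(2-\vartheta)|Y|^2+|B|^2+W^2\Ric(\nu,\nu),\\
4W_\delta|\na f|^2&=\vartheta\,(X^2+|Y|^2).
\end{align}
Since $\vartheta\le1$, it follows that
\be\label{Pi}
4\na\cdot\cV-4|\na f|^2\ \ge\ \frac{\Pi+4W^2\Ric(\nu,\nu)}{W_\delta},\qquad
\Pi=3|Y|^2+4|B|^2-(2c-1)^2X^2 .
\ee
From $0<2c-1\le c$ and \eqref{trace} we have $\Pi\ge2|B|^2\ge c^2X^2$.

Choose orthonormal vectors $n_1,n_2$ perpendicular to $\xi$, and let $\beta_1,\beta_2$ be the corresponding functions in \eqref{keyint}. We integrate \eqref{Pi}, and bound $-4\av{|\na f|^2}$ by the mean of the two inequalities \eqref{keyint}. Then we let $\delta\to0$, using monotone convergence for the term with $\Pi$. The result is
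\be\label{prelim}
\av{\frac\Pi W+4W\Ric(\nu,\nu)+mW}\le\av{(2R+24)W}-2\av{W\big(|\na\beta_1|^2+|\na\beta_2|^2\big)}.
\ee
In particular $\Pi/W$ is integrable. The last term is again controlled by topology:
\be\label{top}
\av{W\big(|\na\beta_1|^2+|\na\beta_2|^2\big)}\ge\frac2V\Big|\int_\cH du\wedge d\beta_1\wedge d\beta_2\Big|=2k^2 .
\ee

The Gauss equation for the level sets, with Gauss curvature $K$, is
\be\label{gauss}
4W\Ric(\nu,\nu)=2WR-4WK+\frac{2c^2X^2-2|B|^2}{W}.
\ee
It shows that $WK$ is integrable. Each component of a regular level set carries a positive flux of the divergence-free field $\tilde v$, so it is homologically non-trivial. In $T^3$ it therefore cannot be a sphere. Sard's theorem, the coarea formula and the Gauss-Bonnet theorem then give $\av{WK}\le0$. Combining this with \eqref{prelim}--\eqref{gauss}, we obtain
\be\label{Q}
\av{\frac{\Pi'}{W}+mW}\le24\av W-4k^2,\qquad
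\Pi'=\big[2c^2-(2c-1)^2\big]X^2+3|Y|^2+2|B|^2 .
\ee

It remains to compare $\Pi'$ with the strain. By \eqref{trace} and \eqref{strain},
\be
\Pi'-2W|\tilde S|^2\ \ge\ \big[3(1-y)c^2-(2c-1)^2\big]X^2+\big[3-y(1+c)^2\big]|Y|^2 .
\ee
We have $y\le(1+y^2)/2=3/2-c$. The first bracket is thus at least $(2c-1)(\frac32c^2-2c+1)\ge0$. The second is positive, because $(\frac32-c)(1+c)^2$ attains its maximum $125/54$ at $c=2/3$. Recalling that $|\tilde v|^2\le W$, and letting $k\to2\pi T$, we conclude that
\be\label{D}
0\ \le\ D(\tilde v)\ \le\ 24\av W-16\pi^2T^2 .
\ee
In particular $\av W\ge\frac23\pi^2T^2$.

\subsection{Bounds on the transport coefficients}

The form $du-\xi$ is exact, so by H\"older's inequality
\be\label{flux}
\av{\xi\cdot\tilde v}=\av{\frac{W^2}{(W^2+\varepsilon)^{1/4}}}\ge\av{W^{3/2}}-\varepsilon^{3/4}\av1\ge\frac{\av W^{3/2}}{\av1^{1/2}}-\varepsilon^{3/4}\av1 .
\ee
Although $\av W$ depends on $\varepsilon$, it is bounded below. The last term is therefore a relative correction of order $\varepsilon^{3/4}$. From \eqref{PD} and \eqref{D},
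\be\label{kappaW}
\kappa(\xi,\xi)\ \ge\ \big(1-O(\varepsilon^{3/4})\big)\,\frac{64\pi^3T}{s}\;\frac{\av W^3}{24\av W-16\pi^2T^2}.
\ee
As a function of $\av W$, the last fraction has its minimum $(\pi T)^4/8$ at $\av W=\pi^2T^2$. Letting $\varepsilon\to0$, and extending to all unit $\xi$ by continuity, we obtain
\be\label{kappa}
\kappa(\xi,\xi)\ \ge\ \frac{8\pi^7T^5}{s}=2\pi^3T^2\,\frac{s_0}{s}.
\ee

There is also a geometric form of the bound. Let $a(\xi)$ be the least area of a surface in $\cH$ homologous to the lattice plane normal to $\xi$, divided by the flat area of that plane in the boundary torus. The coarea formula gives $\av W\ge a(\xi)$, and \eqref{kappaW} implies
\be\label{kappaa}
\kappa(\xi,\xi)\ \ge\ \frac{8\pi^3}{3}\,\frac{T\,a(\xi)^2}{s}.
\ee

Finally, the same flow bounds the one eigenvalue of $C$ that \eqref{main} allows to be small. Since $\tilde v$ is divergence-free, $\av{\xi\cdot\tilde v}^2\le C(\xi,\xi)\av{|\tilde v|^2}$. With \eqref{flux}, $|\tilde v|^2\le W$ and $\av W\ge\frac23\pi^2T^2$, this gives
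\be\label{Cdir}
C(\xi,\xi)\ \ge\ \frac49\,\pi T\,\frac{s_0}{s}\qquad\text{for every unit }\xi .
\ee

\section{Homogeneous black branes}

We now use explicit geometries to see how much room the bounds leave.

\subsection{Neutral brane}

For the clean neutral brane $\gamma_{ij}=(\pi T)^2\delta_{ij}$ and $\sigma=\pi TZ$. The best possible coefficient of $\pi TZ$ in \eqref{iso} therefore lies between $\sqrt{2/3}\approx0.816$ and $1$.

Nothing is lost in passing from \eqref{key} to \eqref{main}. The flat metric $\gamma_{ij}=\frac23\pi^2T^2\delta_{ij}$ satisfies \eqref{key} for all $k<2\pi T$, with $m=\eta=0$, and it saturates \eqref{main}. A larger constant would need further information about the bulk.

\subsection{Doubly charged brane}

For the Reissner-Nordstr\"om brane $\gamma_{ij}=r_h^2\delta_{ij}$ and $m=24(1-\pi T/r_h)$. At $J^I=0$ the Stokes equations are solved by a uniform flow with $m\,v_j=4\pi T\xi_j$. This gives
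\be
\kappa=\frac{2\pi^2}{3}\,\frac{T\,r_h^2}{r_h-\pi T}.
\ee
The right side of \eqref{kappaa} equals $\frac23\pi^2Tr_h$. The ratio of the two tends to one as $T/r_h\to0$, so the constant in \eqref{kappaa} is optimal.

\subsection{Strongly anisotropic brane}

A single scalar $\phi=\mu x^1$ supports an exact AdS$_4\times{\mathbb R}$ black brane. It describes the horizon region of the asymptotically AdS$_5$ solutions found numerically in \cite{jai14}, in the regime $T\ll\mu$. In our normalisation
\be
\gamma_{11}=\frac{\mu^2}{8},\qquad \gamma_{22}=\gamma_{33}=\frac43\pi^2T^2 .
\ee
It follows that
\be
C_1C_2=\frac43\pi^2T^2,\qquad C_1=\frac{16}{9}\,\pi T\,\frac{s_0}{s},\qquad \kappa_{11}=\frac{32}{9}\,\pi^3T^2\,\frac{s_0}{s}.
\ee
These values exceed the bounds \eqref{main}, \eqref{Cdir} and \eqref{kappa} by the constant factors $2$, $4$ and $16/9$. Both $C_1$ and $\kappa_{11}$ fall off as $1/\mu$ at fixed $T$. This shows why a bound in a single direction involves the entropy density, while the bound on a product of two eigenvalues does not.

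\section{Summary and conclusions}

We have bounded the DC conductivities of the holographic Dirac semimetal in three spatial dimensions, for arbitrary periodic chemical potentials and scalar sources. The main result \eqref{main} involves only the temperature and the {\it kinetic mixing} matrix. It does not depend on the size of the unit cell, so it holds uniformly for periodic approximations to a disordered sample. In an isotropic sample, disorder cannot lower the electric conductivity by more than about $18\%$ below that of the clean neutral plasma. It therefore cannot drive a transition to an insulator at fixed $T>0$. In addition, \eqref{kappa} and \eqref{Cdir} show that no direction becomes a thermal or electric insulator while the entropy density stays finite.

The {\it hidden sector} enters the electric bounds only through $Z$, and it does not enter the thermal ones. The proofs apply unchanged to any number of gauge fields with a constant positive mixing matrix, including a single Maxwell field. They do require a static background with a connected toroidal horizon and a flat boundary metric.

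Two questions remain open. We have not decided whether the factor $\sqrt{2/3}$ can be replaced by one, which would make the clean neutral plasma the exact minimiser, as it is in two dimensions. Nor have we shown that the entropy density can be removed from \eqref{kappa} for isotropic samples. It would also be natural to include magnetic fields and the Chern-Simons couplings that describe the chiral anomaly.

\end{document}
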